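# Short proofs of Moret-Bailly's theorems on Hilbert's tenth problem and twisted elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moret-Bailly proved that Hilbert's tenth problem is undecidable over semilocal rings of divisors in characteristic zero, and over real and $p$-adic function fields. He deduced this from a theorem on Mordell–Weil groups, whose proof rests on the Tate conjecture for abelian varieties. We give short, mutually independent proofs of both results. Undecidability needs no rank computation, because a linear algebra argument cuts out the integers whatever the rank is. The Mordell–Weil theorem needs no Tate conjecture, only the specialisation of one finite Galois extension.

## 1. Introduction

### 1.1. The theorems

The paper [MB] has two principal results: the undecidability statement, Theorem 1.1, and the geometric "Main Theorem" 1.7. We prove both at full strength, as Theorems A and B.

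Let $A$ be a domain containing $\mathbb Z[t]$. A subset of $A^n$ is *Diophantine* if it is a projection of the set of solutions in $A$ of a finite polynomial system over $\mathbb Z[t]$. Coefficients in $\mathbb Q(t)$ are allowed too, since denominators can be cleared.

**Theorem A.** *Let $k$ be a field of characteristic zero, and let $K/k$ be a finitely generated transcendental extension. Let $A$ be one of the following rings:*

1. *the semilocal ring of a nonempty effective divisor on a smooth irreducible quasiprojective $k$-variety with function field $K$;*
2. *$K$, if $K$ is formally real;*
3. *$K$, if $k$ is a subfield of a finite extension of $\mathbb Q_p$, for any prime $p$.*

*Then, for a suitable $t\in A$ transcendental over $k$, there is a Diophantine set $\Lambda\subset A^2$ with Diophantine addition and multiplication making it a ring isomorphic to $\mathbb Z$. In particular, the positive-existential theory of $A$ with the constant $t$ is undecidable.*

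For the second theorem, let $k$ be any field of characteristic $p\ge0$ with $p\ne2$. Fix the following data over $k$:

- a smooth projective geometrically connected curve $C$;
- an elliptic curve $E$;
- a double cover $\pi:\Gamma\to\mathbb P^1$ by the smooth projective curve with equation $w^2=R(t)$, where $R$ is separable of even degree and $R(0)=0$.

Let $\mathcal E/k(t)$ be the quadratic twist of $E$ by $R(t)$. A nonconstant map $f:C\to\mathbb P^1$ is *admissible* if its geometric ramification indices are at most $2$ and it is étale above $\infty$ and the zeros of $R$. (In [MB], $f$ must also vanish on a prescribed finite set. That condition passes from $f$ to $\lambda f$, so we omit it.)

Fix an admissible $f$. A nonzero element $\lambda$ of an extension of $k$ is *very good* if $\lambda f$ is admissible and, for every algebraically closed field $\Omega\supset k(\lambda)$, the embedding $t\mapsto\lambda f$ induces a bijection
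$$\mathcal E(\Omega(t))\longrightarrow\mathcal E(\Omega(C)).$$

**Theorem B.** *There are a dense open set $U\subset\mathbb G_{m,k}$ and an irreducible polynomial $\Phi(z,Y)\in k[z,Y]$, monic and separable in $Y$, with the following property. If $\lambda$ is a point of $U$ over an extension of $k$, and $\Phi(\lambda,Y)$ is irreducible over $k(\lambda)$, then $\lambda$ is very good. In particular:*

1. *every $\lambda$ transcendental over $k$ is very good;*
2. *the very good elements of $k$ contain a Hilbert subset of $k$.*

### 1.2. Previous proofs

Denef [De] treated $k(t)$ for real $k$, using a twisted elliptic curve of rank one and Pourchet's theorem on sums of squares [Po]. Kim and Roush [KR] treated $k(t)$ for subfields $k$ of $p$-adic fields, with $p$ odd.

Moret-Bailly extended these results to all function fields by preserving rank one, which is the purpose of Theorem B. His proof uses Néron models, Saito's tameness criterion and Noot's specialisation theorem [No]. The last of these rests on the Tate conjecture for abelian varieties over finitely generated fields, and on Serre's irreducibility theorem for $\ell$-adic Lie extensions. Eisenträger [Ei] independently deduced the $p$-adic case from his rank theorem. Both use the Kim–Roush analysis of quadratic forms.

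Later work improved the definition of valuations. Degroote and Demeyer [DD] simplified [KR] when the constant field is itself $p$-adic, and included $p=2$. They use Newton polygons, a reciprocity law and a Dirichlet theorem. Becher, Daans and Dittmann [BDD] and Daans [Da] obtained much more general definability results from local–global principles over function fields. As far as I know, the passage from a definable valuation to undecidability, for a general function field of characteristic zero, has continued to rely on Moret-Bailly's rank theorem; see [Da, §5].

### 1.3. What is new

- **No rank computation (§2).** We define the multiples of one point inside a Mordell–Weil group of unknown rank. Theorem A thus becomes independent of Theorem B.
- **One norm equation (§3).** A single formula treats the real and $p$-adic cases together. Its verification, by Hasse–Minkowski and Euclidean division, replaces both [KR] and [Po].
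- **One torsion level (§4).** Theorem B follows from the $\ell$-torsion of a Jacobian, for a single prime $\ell$. We do not use the Tate conjecture or the theorems of Serre, Noot and Saito.

The statements are also slightly stronger than those in [MB]. Theorem A(3) allows $p=2$, which was known when $k$ is itself a $2$-adic field [DD, BDD, Da]. Theorem B does not require $k$ to be finitely generated. It also gives a bijection in characteristic $p$, where [MB] allows a finite $p$-group as cokernel.

Several ideas are borrowed. The twist, the encoding of multiplication by a congruence, and the use of an auxiliary elliptic curve to define constants are Denef's. The affine chart in §2, the pencil in §4, and the idea of playing unipotent inertia against a finite action on homomorphisms come from [MB]. Quaternion norm forms appear in [KR], and perturbation by a small constant in [De, Da]. Formal-group congruences are also used over number fields, with groups of rank one; see [BB]. Excluding isogenies by means of one torsion module is in the spirit of Zarhin's work, for example [Za].

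Apart from the Davis–Putnam–Robinson–Matiyasevich theorem, §§2–3 use only textbook facts on elliptic curves, Jacobians, real fields and quadratic forms [Si, Mi, La]. The additional standard facts needed for Theorem B are listed in §4.

## 2. A model of the integers without rank one

In §§2–3, $K$ is a function field in one variable over a field $k_1$ of characteristic zero. We fix a normalised discrete valuation $v$ of $K$, trivial on $k_1$, with valuation ring $\mathcal O_v$, residue field $\kappa$ and uniformiser $t$. Completion gives $K\subset\kappa((t))$. Put
$$O=\mathbb Q[t]_{(t)}=\mathbb Q(t)\cap\mathcal O_v .$$

This setting covers the valuation of any prime divisor on a smooth $k$-variety: let $k_1$ be generated over $k$ by lifts of a transcendence basis of $\kappa/k$.

**Proposition 1.** *Let $A$ be a ring with $O\subset A\subset K$. Suppose that some Diophantine subset $B$ of $A$ satisfies $O\subset B\subset\mathcal O_v$. Then the conclusion of Theorem A holds for $A$.*

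The idea is that the normalised logarithms of all points lie in a finite-dimensional vector space. If many powers of an element lie in that space, the element is algebraic, and hence constant.

*Proof.* **Step 1: logarithms.** Let $E$ be the curve $y^2=x^3+x+1$. Its $j$-invariant $6912/31$ is not an integer, so its geometric endomorphism ring is $\mathbb Z$. In the coordinates $Z=x/y$, $W=1/y$, its equation is
$$W=Z^3+ZW^2+W^3.$$
The origin is $(0,0)$, and negation changes the sign of both coordinates. Let $\log Z=Z+\cdots\in\mathbb Q[[Z]]$ be the formal logarithm of $E$. It is an odd series, and its differential is an invariant differential $\omega$ on $E$.

Put $\rho=t/(1+t^2+t^3)$ and $s=\sqrt\rho$. Then $\mathbb Q[[t]]=\mathbb Q[[s^2]]$, and a $k_1$-embedding of $\kappa$ in $\bar k_1$ gives $K(s)\subset\bar k_1((s))$. The points of $E$ with $Z,W\in s\bar k_1[[s]]$ form a group, the kernel of reduction. On this group $(Z,W)\mapsto\log Z$ is an injective homomorphism [Si, IV.5 and VII.2].

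Let $X$ be the smooth projective curve over $\bar k_1$ whose function field is the compositum $\bar k_1K(s)\subset\bar k_1((s))$. Let $\mathcal S$ be the set of solutions $P=(u,w)\in\mathcal O_v^2$ of
$$w=\rho\,(u^3+uw^2+w^3).\tag{1}$$
For $P\in\mathcal S$, the pair $(su,sw)$ is a point of $E$ in the kernel of reduction. We also view it as a morphism $h_P:X\to E$. Define
$$c(P)=\frac{\log(su)}{\log s}\in\bar k_1[[s]].$$
The map $c$ is injective on $\mathcal S$.

The pair $\gamma=(1,t)$ lies in $\mathcal S$, and $c(\gamma)=1$. For $n\in\mathbb Z$, the point $nh_\gamma$ is defined over $\mathbb Q(t,s)$, lies in the kernel of reduction, and is negated by $s\mapsto-s$. It therefore has the form $(su_n,sw_n)$ with $u_n,w_n\in O$. Thus
$$\gamma_n=(u_n,w_n)\in\mathcal S\cap O^2,\qquad c(\gamma_n)=n.$$
Set $\Lambda=\{\gamma_n:n\in\mathbb Z\}$.

Since $\log$ is odd, $\log(sU)/\log s$ lies in $\mathbb Q[U][[t]]$, with constant term $U$. Truncating, we get for each $N\ge1$ a polynomial $p_N\in\mathbb Q[t][U]$ such that
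$$c(P)\equiv p_N(u)\pmod{t^N}\qquad\text{for all }P=(u,w)\in\mathcal S.\tag{2}$$
In particular, $u_n\equiv n\pmod t$.

**Step 2: two constraints on the values of $c$.** Let $m\geq 1$ be the degree of the nonconstant map $h_\gamma$.

(a) *The $\bar k_1$-span $\mathcal V$ of $c(\mathcal S)$ is finite-dimensional.*

Indeed, $\log(su)$ is the formal primitive, with zero constant term, of the regular differential $h_P^*\omega$. The space $H^0(X,\Omega^1)$ is finite-dimensional.

(b) *If $c(P)\in\bar k_1$, then $c(P)\in\frac1m\mathbb Z$.*

Differentiating $\log(su)=c(P)\log s$ gives $h_P^*\omega=c(P)\,h_\gamma^*\omega$. Let $J$ be the Jacobian of $X$, and let $a_P,a_\gamma:J\to E$ be the homomorphisms induced by $h_P,h_\gamma$. Since $H^0(J,\Omega^1)=H^0(X,\Omega^1)$, we have $a_P^*\omega=c(P)\,a_\gamma^*\omega$.

Let $\iota:E\to J$ be pullback of divisor classes by $h_\gamma$. Then $a_\gamma\iota=[m]$, and $a_P\iota=[n]$ for some integer $n$, because $\operatorname{End}E=\mathbb Z$. Pulling back by $\iota$ gives $n=c(P)m$.

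**Step 3: $\Lambda$ is Diophantine.** Choose $r\ge\dim\mathcal V$ with $2^r>m$. The products of at most $r$ elements of $\mathcal V$ span a finite-dimensional space $\mathcal W\subset\bar k_1[[s]]$. So we can choose $N$ with
$$\mathcal W\cap t^N\bar k_1[[s]]=0.$$

We claim that $P\in A^2$ belongs to $\Lambda$ if and only if there are solutions $P_1,\dots,P_r\in B^2$ of (1), with $P_1=P$, whose first coordinates $x_1,\dots,x_r$ satisfy
$$p_N(x_j)-p_N(x_1)^j\in t^NB\qquad(1\le j\le r).\tag{3}$$
This condition is Diophantine.

If $P=\gamma_n$, take $P_j=\gamma_{n^j}$. By (2), the left side of (3) lies in $t^NO\subset t^NB$.

Conversely, suppose the condition holds, and write $c=c(P)$. By (2) and (3), the element $c(P_j)-c^j$ of $\mathcal W$ is divisible by $t^N$, so it is zero. Hence the $r+1$ elements $1,c,\dots,c^r$ lie in $\mathcal V$, and are linearly dependent. Thus $c$ is algebraic over $\bar k_1$, that is, $c\in\bar k_1$.

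By (b), both $c$ and $c^r=c(P_r)$ lie in $\frac1m\mathbb Z$. So the $r$-th power of the denominator of $c$ divides $m<2^r$, and $c$ is an integer $n$. By injectivity, $P=\gamma_n$.

**Step 4: the ring operations.** We have $u_n-n\in tO$, and the only integer in $t\mathcal O_v$ is $0$. Therefore
$$n=i+j\iff u_n-u_i-u_j\in tB,\qquad n=ij\iff u_n-u_iu_j\in tB.$$
The zero and unit of $\Lambda$ are $(0,0)$ and $(1,t)$. Every polynomial equation over $\mathbb Z$ now translates effectively into a system over $A$. The Davis–Putnam–Robinson–Matiyasevich theorem gives undecidability. ∎

## 3. One norm equation, and the proof of Theorem A

**Proposition 2.** *Suppose that $\kappa$ embeds in a field $\Omega$ containing nonzero algebraic numbers $a,b$ for which*
$$q=X_0^2-aX_1^2-bX_2^2+abX_3^2$$
*is anisotropic over $\Omega$. Then there is a Diophantine subset $B$ of $K$ with $O\subset B\subset\mathcal O_v$.*

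Put $F=\mathbb Q(a,b)$. The form $q$ is the reduced norm $\operatorname{Nrd}$ of the quaternion division algebra $H=(a,b)_F$. Fix a finite set $S$ of places of $\mathbb Q$ such that $q$ is isotropic at every place of $F$ not above $S$. Call a rational number *small* if it is close to $0$ at all places of $S$ simultaneously.

**Lemma 3.** *Let $x\in O$. For every sufficiently small $\varepsilon\in\mathbb Q$, the form $q$ represents $t(t+\varepsilon)x^2-a$ over $F(t)$.*

*Proof.* Write $x=m/n$, with $m,n\in\mathbb Q[t]$ coprime and $n(0)\ne0$. It suffices to represent
$$G=t(t+\varepsilon)m^2-an^2.$$

We first show that $F(\theta)$ splits $H$ for every root $\theta$ of $G$. The constant term $G(0)=-an(0)^2$ is nonzero and independent of $\varepsilon$. The other coefficients stay bounded at the places above $S$ as $\varepsilon$ becomes small. So there is $\eta>0$, independent of $\varepsilon$ and $\theta$, with $|\theta|_w\ge\eta$ at every place $w$ of $F(\theta)$ above $S$.

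For sufficiently small $\varepsilon$, we therefore have $|\varepsilon/\theta|_w<\min(1,|4|_w)$. This makes $1+\varepsilon/\theta$ a nonzero square in $F(\theta)_w$. Now
$$\theta^2(1+\varepsilon/\theta)\,m(\theta)^2=a\,n(\theta)^2,$$
and both sides are nonzero because $m$ and $n$ are coprime. Hence $a$ is a square in $F(\theta)_w$. So $q$ is isotropic at every place of $F(\theta)$. By Hasse–Minkowski it is isotropic over $F(\theta)$, which therefore splits $H$.

The rest is a classical argument. Let $P\in F[t]$ be a monic irreducible factor of $G$, with root $\theta$. The ring $H[t]/(P)\cong M_2(F(\theta))$ has a proper nonzero left ideal. By Euclidean division, its preimage in $H[t]$ is generated by a monic polynomial $\xi$. Thus $P=\xi'\xi$ with $0<\deg\xi<\deg P$. The polynomial $\operatorname{Nrd}\xi\in F[t]$ is a monic divisor of $P^2$ of degree $2\deg\xi$, so it equals $P$.

By multiplicativity, $G=e\operatorname{Nrd}\zeta$ for some $e\in F^\times$ and $\zeta\in H[t]$. Finally, $G(0)=q(0,n(0),0,0)$ is a nonzero norm, so $e=G(0)/\operatorname{Nrd}\zeta(0)$ is a norm as well. ∎

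**Lemma 4** (after Denef). *There is a Diophantine set $T\subset K$ which consists of $v$-units and contains arbitrarily small rational numbers.*

*Proof.* For $n\ge1$, consider the elliptic curve
$$E_n:\ y^2=x^3-9nx+n,\qquad j(E_n)=\frac{1728\cdot108n}{108n-1}.$$
The primes dividing the denominator of $j$ are those where the reduction is not potentially good. This finite set is a geometric isogeny invariant. Every prime $\ge5$ divides some $108n-1$, so the $E_n$ lie in infinitely many geometric isogeny classes.

Choose $n$ such that $E_n$ is not an isogeny factor of the Jacobian of the curve with function field $\bar k_1K$. Then every point of $E_n(K)$ is algebraic over $k_1$. Hence
$$T=\{\varepsilon\in K:\ \exists x,y\in K,\ \ y^2=x^3-9nx+n,\ \ \varepsilon x=1\}$$
consists of $v$-units.

The point $(1/9,1/27)\in E_n(\mathbb Q)$ has infinite order, by Nagell–Lutz. Its nonzero multiples accumulate at the origin of the compact group $\prod_{p\in S}E_n(\mathbb Q_p)$, where $\mathbb Q_\infty=\mathbb R$. The reciprocals of their $x$-coordinates supply the required rational numbers. ∎

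We use one more observation, which follows by looking at leading coefficients:

($*$) If a quadratic form is anisotropic over a field $\Omega$, then it is anisotropic over $\Omega((t))$, and its nonzero values there have even order.

*Proof of Proposition 2.* Let $B$ be the set of $x\in K$ for which there exist $\varepsilon\in T$ and $X_0,\dots,X_3\in F\otimes_{\mathbb Q}K$ with
$$t(t+\varepsilon)x^2-a=q(X_0,X_1,X_2,X_3).\tag{4}$$
Expanding in a $\mathbb Q$-basis of $F$ shows that $B$ is Diophantine. Lemmas 3 and 4 give $O\subset B$.

The embeddings $F\subset\Omega$ and $K\subset\kappa((t))\subset\Omega((t))$ carry (4) to an equation in $\Omega((t))$. If $v(x)<0$, its left side has odd order $1+2v(x)$, contradicting ($*$). So $B\subset\mathcal O_v$. ∎

*Proof of Theorem A.* In case (1), $A$ is a semilocal principal ideal domain. Let $t$ generate its Jacobson radical, and let $v$ be the valuation of one component of the divisor. Then $O\subset A\subset\mathcal O_v$, so Proposition 1 applies with $B=A$.

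In cases (2) and (3), take a smooth affine $k$-variety $V$ with function field $K$. We choose a closed point $y\in V$, a field $M\supset k(y)$, and nonzero algebraic numbers $a,b\in M$ with $q$ anisotropic over $M$, as follows.

- In case (2), the Artin–Lang theorem gives a closed point $y$ with $k(y)$ formally real. Take $M=k(y)$ and $a=b=-1$.
- In case (3), take any $y$, and embed $k(y)$ in a finite extension $M$ of $\mathbb Q_p$. There is a quaternion division algebra $(a,b)_M$. We may take $a,b$ algebraic, because algebraic numbers are dense in $M$ and square classes are open.

Let $x_1,\dots,x_{n-1},t$ be regular parameters at $y$, and let $v$ be the valuation of the prime divisor $t=0$ through $y$. Its residue field is $\operatorname{Frac}(\mathcal O_{V,y}/(t))$, which embeds by completion in
$$\Omega=M((x_1))\cdots((x_{n-1})).$$
By ($*$), $q$ is anisotropic over $\Omega$. Apply Proposition 2, and then Proposition 1. ∎

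## 4. Proof of Theorem B

We return to the notation of Theorem B. This section is independent of §§2–3. It uses three standard facts.

**(F1)** Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field, with Jacobian $J_X$. The map $h\mapsto h^*$ identifies $\operatorname{Mor}(X,E)/\{\text{constants}\}$ with $\operatorname{Hom}(E,J_X)$, which is free of rank at most $4g$. If $X$ and $E$ are defined over a subfield, all these homomorphisms are defined over a finite separable extension of that subfield [Mi].

**(F2)** Over an algebraically closed field,
$$\operatorname{Pic}(C\times\Gamma)/(\operatorname{Pic}C\oplus\operatorname{Pic}\Gamma)\cong\operatorname{Hom}(J_C,J_\Gamma).$$
In particular, this quotient is torsion-free [Mi, *Jacobian varieties*, §6].

**(F3)** Suppose that a smooth projective curve over a discretely valued field has a proper flat model whose geometric special fibre is reduced with at worst nodes. Then inertia acts unipotently on the $\ell$-torsion of its Jacobian, for every prime $\ell$ different from the residue characteristic [BLR, 9.4, Theorem 1; SGA7, IX, 3.5].

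### 4.1. Setup

Put $d=\deg f$. The function $z=\pi/f$ on $C\times\Gamma$ defines a pencil of curves
$$X_\lambda:\ \lambda f=\pi\qquad(\lambda\in\mathbb P^1),$$
with generic member $X_z$ over $k(z)$. For $\lambda\ne0,\infty$, the curve $X_\lambda$ is the double cover $w^2=R(\lambda f)$ of $C$. It is geometrically integral, because $R(\lambda f)$ has a simple zero at each zero of $f$.

For $\lambda$ in a dense open set $U\subset\mathbb G_m$, the map $\lambda f$ is admissible, and $X_\lambda$ is smooth of a fixed genus $g$. The Jacobians $J_\lambda$ form an abelian scheme over $U$.

Let $\varphi:X_\lambda\to\Gamma$ be the projection, which has degree $d$. Write $\sigma$ for the involution $w\mapsto-w$ on both curves. Define an endomorphism of this abelian scheme by
$$\nu=(d-\varphi^*\varphi_*)(1-\sigma^*).$$
Since $\varphi_*\varphi^*=d$ and $\varphi$ commutes with $\sigma$, we have
$$\nu^2=2d\,\nu.\tag{5}$$
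The main task is to show that $\nu$ annihilates $\operatorname{Hom}(E,J_\lambda)$.

Fix a prime $\ell>4g+1$ with $\ell\ne p$ and $\ell\nmid2d$. Put
$$L=k(z)\bigl(J_z[\ell],E[\ell]\bigr),\qquad G=\operatorname{Gal}(L\bar k/\bar k(z))\subset\operatorname{Gal}(L/k(z)).$$
The group $G$ acts trivially on $E[\ell]$ and faithfully on $J_z[\ell]$.

Let $\Phi(z,Y)$ be the minimal polynomial of a primitive element of $L/k(z)$ that is integral over $k[z]$. Shrink $U$ so that the discriminant of $\Phi$ is invertible on $U$. These are the $\Phi$ and $U$ of Theorem B.

### 4.2. Two lemmas on the group $G$

In this subsection we work over $\bar k$.

**Lemma 5.** *The group $G$ is generated by elements of $\ell$-power order.*

*Proof.* For $\lambda\ne0,\infty$, the curve $X_\lambda$ can be singular only where both $\lambda f$ and $\pi$ ramify. Both indices are then $2$, so the formal local equation is $x^2=y^2$, a node. The curve
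$$X_\infty=f^{-1}(0)\times\Gamma+C\times\pi^{-1}(\infty)$$
is also reduced and nodal. By (F3), the inertia groups of $G$ at all points other than $0$ are $\ell$-groups.

At $0$, substitute $z=\mu^2$ and normalise the total space of the pencil. We check that the fibre $\mu=0$ becomes reduced and nodal. Away from $\pi=0$ it is already smooth, because $f$ has simple poles. Near $\pi=0$, choose an étale local coordinate $y$ on $\Gamma$ with $\pi=y^2$.

- Where $f$ is finite, the equation is $y^2=\mu^2f$. Setting $s=y/\mu$ gives the normalisation $s^2=f$. It is smooth over the $\mu$-line, because $f$ has simple zeros.
- At a pole of $f$, use the coordinate $x=1/f$. The equation is $xy^2=\mu^2$. Setting $s=\mu/y$ gives the normalisation, with coordinates $s,y$, where $x=s^2$ and $\mu=sy$. The fibre has a node.

By (F3), each inertia group at $0$ has an $\ell$-subgroup of index at most $2$.

Let $G_0$ be the normal subgroup generated by the elements of $\ell$-power order. The Galois cover of $\mathbb P^1$ with group $G/G_0$ is ramified only over $0$, with index at most $2$. It is tame since $p\ne2$. If its degree is $n$, Riemann–Hurwitz gives $-2\le-2n+n/2$, so $n=1$. ∎

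**Lemma 6.** *The endomorphism $\nu$ annihilates $J_z[\ell]^G$.*

*Proof.* The curve $X_z$ has a $\bar k(z)$-point, given by a zero of $f$ together with the zero of $\pi$. So a $G$-fixed point of $J_z[\ell]$ is the class of a divisor $D$ defined over $\bar k(z)$. Write
$$\ell D=\operatorname{div}_{X_z}\xi,\qquad \xi\in\bar k(z)(X_z)=\bar k(C\times\Gamma).$$

Now consider the divisor of $\xi$ on the surface $C\times\Gamma$. Call a divisor *split* if it has the form $D_1\times\Gamma+C\times D_2$.

A prime divisor on which $z$ is nonconstant defines a closed point of $X_z$, so $\xi$ has order divisible by $\ell$ along it. Every other prime divisor is a component of a member of the pencil. The components of $X_0$ and $X_\infty$ are split. Each remaining $X_\lambda$ is integral, and $\operatorname{div}(z-\lambda)=X_\lambda-X_\infty$. After multiplying $\xi$ by a rational function of $z$, which does not change $D$, we therefore have
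$$\operatorname{div}_{C\times\Gamma}\xi=\ell D'+(\text{split})$$
for some divisor $D'$.

By (F2), $D'=\operatorname{div}\psi+(\text{split})$ for some function $\psi$. Replace $\xi$ by $\xi/\psi^\ell$, and $D$ by the equivalent divisor $D-\operatorname{div}_{X_z}\psi$. Now $\operatorname{div}\xi=D_1\times\Gamma+C\times D_2$. Restriction to general fibres of the two projections shows that $D_1$ and $D_2$ are principal. Hence $\xi=\xi_1\xi_2$, with $\xi_1\in\bar k(C)$ and $\xi_2\in\bar k(\Gamma)$.

Since $\sigma$ fixes $\xi_1$, we obtain an equality of divisors on $X_z$:
$$\ell(1-\sigma^*)D=\varphi^*\operatorname{div}(\xi_2/\sigma^*\xi_2).$$
The operator $d-\varphi^*\varphi_*$ annihilates the right side as a divisor. The group of divisors is torsion-free, so $\nu D=0$. ∎

### 4.3. Specialisation

Let $\lambda$ be as in Theorem B, and let $\Omega\supset k(\lambda)$ be algebraically closed.

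The equation $\Phi=0$ defines a finite étale Galois cover of $U$, which trivialises $E[\ell]$ and the $\ell$-torsion of the Jacobians. Its fibre at $\lambda$ is the spectrum of a field, since $\Phi(\lambda,Y)$ is irreducible. We thus get a surjection
$$\operatorname{Gal}(k(\lambda)^{\rm sep}/k(\lambda))\twoheadrightarrow\operatorname{Gal}(L/k(z)).\tag{6}$$
It is compatible with the actions on $E[\ell]$, and with an identification $J_\lambda[\ell]=J_z[\ell]$ that respects $\nu$.

Put $M=\operatorname{Hom}_\Omega(E,J_\lambda)$. By (F1), the left-hand group in (6) acts on $M$ through a finite subgroup of $\operatorname{GL}(M)$, say of order $m$. An integer matrix of order $\ell$ has size at least $\ell-1$, and $\ell-1>4g\ge\operatorname{rank}M$. Hence $\ell\nmid m$.

Let $\tau\in G$ have $\ell$-power order, and lift it to $\tilde\tau$ through (6). Then $\tilde\tau^m$ acts trivially on both $M$ and $E[\ell]$. So $\tau^m$ fixes $\alpha(e)$ for every $\alpha\in M$ and $e\in E[\ell]$. The same holds for $\tau$, which is a power of $\tau^m$. Lemma 5 now gives
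$$\alpha(E[\ell])\subset J_z[\ell]^G.$$
By Lemma 6, $\nu\alpha$ annihilates $E[\ell]$, so it is divisible by $\ell$ in $M$. Thus $\nu M\subset\ell M$, and (5) gives
$$2d\,\nu M=\nu^2M\subset\ell\,\nu M.$$
The group $\nu M$ is free of finite rank, and $\ell\nmid2d$. Therefore
$$\nu M=0.\tag{7}$$

### 4.4. Conclusion

View $\Omega(C)$ as an extension of $\Omega(t)$ by $t=\lambda f$. If $N$ is an extension of $\Omega(t)$ in which $R(t)$ is not a square, the definition of the twist gives
$$\mathcal E(N)=\{h\in E(N(w)):\ \sigma h=-h\}.$$

So a point $h\in\mathcal E(\Omega(C))$ is a morphism $h:X_\lambda\to E$ with $h\circ\sigma=-h$. By (7),
$$0=\nu h^*=2\,(d\,h^*-\varphi^*\varphi_*h^*).$$
By (F1), $\varphi_*h^*=h_0^*$ for some $h_0:\Gamma\to E$, and then $[d]h-h_0\circ\varphi$ is constant. Thus $[d]h$ factors through $\Gamma$, which means that $[d]h\in\mathcal E(\Omega(t))$.

It remains to remove the factor $d$. Let $N$ be the Galois closure of the separable extension $\Omega(C)/\Omega(t)$. It is unramified above the zeros of $R$, so $R(t)$ is not a square in $N$. For $\tau\in\operatorname{Gal}(N/\Omega(t))$, the point $\tau h-h\in\mathcal E(N)$ is torsion, so it is a constant point of $E$. It is therefore both fixed and negated by $\sigma$, and so it is killed by $2$. Hence $[2]h\in\mathcal E(\Omega(t))$.

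The curve $\mathcal E$ has good reduction away from the zeros of $R$, including at $\infty$, since $\deg R$ is even. As $p\ne2$, the field of definition of $h$ is unramified over $\Omega(t)$ at all these places. It is also unramified above the zeros of $R$, because it lies in $\Omega(C)$ and $\lambda f$ is admissible. The line $\mathbb P^1_\Omega$ has no nontrivial connected étale cover, so $h\in\mathcal E(\Omega(t))$. Thus $\lambda$ is very good.

Finally, a transcendental $\lambda$ lies in $U$, and $k(\lambda)\cong k(z)$ shows that $\Phi(\lambda,Y)$ is irreducible. This gives assertion (1). The set of $\lambda\in U(k)$ with $\Phi(\lambda,Y)$ irreducible is a Hilbert subset by definition, which gives assertion (2). ∎

## References

- **[BB]** M. Bhargava, A. Burungale, *Hilbert's tenth problem over totally real number fields*, arXiv:2612.08971.
- **[BDD]** K. J. Becher, N. Daans, P. Dittmann, *Uniform existential definitions of valuations in function fields in one variable*, arXiv:2311.06044.
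- **[BLR]** S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- **[Da]** N. Daans, *Existentially defining valuations in function fields over large fields*, arXiv:2512.04896.
- **[DD]** C. Degroote, J. Demeyer, *Hilbert's tenth problem for rational function fields over $p$-adic fields*, arXiv:1106.4912.
- **[De]** J. Denef, *The Diophantine problem for polynomial rings and fields of rational functions*, Trans. Amer. Math. Soc. 242 (1978), 391–399.
- **[Ei]** K. Eisenträger, *Hilbert's tenth problem for function fields of varieties over number fields and $p$-adic fields*, arXiv:math/0610132.
- **[KR]** K. H. Kim, F. W. Roush, *Diophantine unsolvability over $p$-adic function fields*, J. Algebra 176 (1995), 83–110.
- **[La]** T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Amer. Math. Soc., 2005.
- **[MB]** L. Moret-Bailly, *Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields*, J. reine angew. Math. 587 (2005), 77–143; arXiv:math/0409103.
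- **[Mi]** J. S. Milne, *Abelian varieties* and *Jacobian varieties*, in *Arithmetic Geometry* (G. Cornell, J. H. Silverman, eds.), Springer, 1986.
- **[No]** R. Noot, *Abelian varieties—Galois representations and properties of ordinary reduction*, Compositio Math. 97 (1995), 161–171.
- **[Po]** Y. Pourchet, *Sur la représentation en somme de carrés des polynômes à une indéterminée sur un corps de nombres algébriques*, Acta Arith. 19 (1971), 89–104.
- **[SGA7]** A. Grothendieck et al., *Groupes de monodromie en géométrie algébrique I*, Lecture Notes in Math. 288, Springer, 1972.
- **[Si]** J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.
- **[Za]** Yu. G. Zarhin, *Non-isogenous elliptic curves and hyperelliptic jacobians*, arXiv:2105.03783.
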